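# Which Fourier coefficients determine the jumps of a piecewise smooth function?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a real periodic function have $K$ jumps and smoothness $d$ between them. Batenkov and Yomdin recovered the jumps with about half of the maximal order of accuracy $M^{-d-2}$, and Batenkov later attained that order. For $K\ge2$ both methods use all Fourier coefficients up to frequency $M$.

We show that about $K(d+2)/2$ coefficients already give the maximal order, and we find the exact minimal number for all $K$ and all $d\ge8$. From a bounded number of consecutive coefficients, the best possible order is $\lceil 2(d+2)/3\rceil$. Hence Eckhoff's conjecture, with his original choice of frequencies, fails for every method. Behind these results is an explicit two-sided estimate of the minimax error in terms of the set of frequencies.

## 1. Introduction

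Suppose that a real $2\pi$-periodic function $f$ is known only through some of its Fourier coefficients
$$c_k(f)=\frac1{2\pi}\int_{-\pi}^{\pi}f(x)e^{-ikx}\,dx,\qquad |k|\le M .$$
If they decay like $|k|^{-d-2}$, the partial sum of degree $M$ has error $O(M^{-d-1})$. A single jump destroys this rate. To restore it, one has to find the positions of the jumps, and the jump magnitudes of the first $d$ derivatives, very accurately.

Eckhoff [7] proposed to compute $K$ jumps from the $K(d+1)$ highest available coefficients. He conjectured that the error in their positions is $O(M^{-d-2})$; we follow the formulation in [2, Section 2]. Batenkov and Yomdin [4] proved the bound $O(M^{-\lceil (d+2)/2\rceil})$. They isolate each jump by a convolution and then solve an equation built from consecutive coefficients. They asked whether the loss of half the order is inherent, and doubted the conjecture in its original form.

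Batenkov [2] reached $O(M^{-d-2})$ by using evenly spaced ("decimated") coefficients instead, and showed that this order is maximal. For $K\ge2$, both [4] and [2] need the whole band $|k|\le M$. Decimation without localization uses $K(d+2)$ coefficients, but the known estimates for it [3, 5] are local, and they break down when two jumps are aliased to the same node.

We work under the a-priori assumptions of [2, 4]. The main results are as follows.

1. **Full accuracy from the fewest coefficients** (Theorem 6.4). Let $n^*=K(d+2)/2$ for even $d$ and $n^*=\lfloor K(d+2)/2\rfloor+1$ for odd $d$. With fewer than $n^*$ coefficients, the worst-case error is at least $cM^{-d-1}$. For $d\ge8$, $n^*$ coefficients give the error $O(M^{-d-2})$; for odd $d$ the last few are chosen adaptively. For $1\le d\le7$, $n^*+K$ coefficients suffice.
2. **Consecutive coefficients** (Theorem 6.2). From the $L$ highest coefficients, with $L$ above an explicit constant, the minimax error is comparable to
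$$\min_{m\ge1}\Big(M^{-2m}+M^{-d-2}(M/L)^{m-1}\Big).$$
For bounded $L$ this is $M^{-\lceil 2(d+2)/3\rceil}$. So the one half of [4] becomes two thirds, without localization, and no method does better. Eckhoff's original conjecture fails even for a single fixed function (Corollary 6.3).
3. **General sets of frequencies** (Theorem 6.1). An explicit quantity $E(\Lambda)$ bounds the minimax error from below for every set $\Lambda$. It also bounds it from above if $\Lambda$ is suitably built from blocks of $K$ consecutive integers and fixes the jumps to within a small multiple of $1/M$. For one jump the first condition is void.

Several ideas have precedents. Richardson extrapolation was used to locate jumps in [8]. The effect of clustered frequencies on the magnitudes at a *known* jump was studied in [1]. Decimation comes from [2], and removing aliasing by shifted samples appears in [6].

Section 2 describes the method, and Sections 3 and 4 prove the upper and lower estimates. Section 5 shows how to locate the jumps roughly without spending extra coefficients. The main theorems are assembled in Section 6.

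### 1.1. Notation

- Throughout, $K\ge1$, $d\ge1$ and $q=d+2$.
- Constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $d$, $K$ and the bounds $J,A,B,R$ below. We assume that $M$ exceeds such a constant.
- $\pm\Lambda=\Lambda\cup(-\Lambda)$. A *run* is a set of consecutive integers.
- If $G(k)$ is a polynomial in $1/k$, then $G(\infty)$ is its constant term.

## 2. The reconstruction method

### 2.1. The class and the error

Fix $0<J<2\pi/K$, $0<B<A$ and $R>0$. Let $V_l(x;\xi)$ be the periodic Bernoulli spline with mean zero and coefficients $e^{-ik\xi}(ik)^{-l-1}/2\pi$. The class $\mathcal F$ consists of the real functions
$$f=\Phi+\Psi,\qquad \Phi=\sum_{j=1}^K\sum_{l=0}^dA_{l,j}V_l(\cdot\,;\xi_j),$$
where the points $\xi_j$ are at least $J$ apart on the circle, and
$$|A_{l,j}|\le A,\qquad |A_{0,j}|\ge B,\qquad |c_k(\Psi)|\le R|k|^{-q}\quad(k\ne0).$$
Put $\omega_j=e^{-i\xi_j}$ and $P_j(z)=\sum_lA_{l,j}z^l$. Then
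$$r_k=r_k(f):=2\pi ik\,c_k(f)=\sum_j\omega_j^kP_j\big(1/(ik)\big)+O(|k|^{1-q}).\tag{2.1}$$
Since $r_{-k}=\overline{r_k}$, the coefficients on $\Lambda$ also give those on $\pm\Lambda$.

We compare jump parameters by
$$\operatorname{dist}(f,\tilde f)=\min\,\max_{j,l}\big\{|\tilde\xi_j-\xi_j|,\ M^{-l-1}|\tilde A_{l,j}-A_{l,j}|\big\},$$
where the minimum is over numberings of the jumps. The full accuracy of [2] is $\operatorname{dist}=O(M^{-q})$. For $\Lambda\subset\{1,\dots,M\}$ let
$$\mathcal E(\Lambda)=\sup\{\operatorname{dist}(f,\tilde f):\ f,\tilde f\in\mathcal F,\ c_k(f)=c_k(\tilde f)\text{ for }k\in\Lambda\}.$$
Every method using these coefficients has worst-case error at least $\mathcal E(\Lambda)/2$. Returning any element of $\mathcal F$ that fits the data gives error at most $\mathcal E(\Lambda)$. We therefore call $\mathcal E(\Lambda)$ the minimax error.

### 2.2. Exponential form of the coefficients

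**Lemma 2.1.** *Let $f\in\mathcal F$ and $\sigma_j=\operatorname{sign}A_{0,j}$. There are bounded real numbers $\lambda_{n,j}$ such that*
$$r_k=\sum_j\sigma_je^{ik\Theta_j(k)}+O(|k|^{1-q}),\qquad \Theta_j(k)=-\xi_j+\sum_{n=1}^{q-1}\lambda_{n,j}(ik)^{-n}.$$
*Here $\lambda_{1,j}=\log|A_{0,j}|$, and $\sigma_jA_{l,j}$ is a smooth function of $\lambda_{1,j},\dots,\lambda_{l+1,j}$.*

*Proof.* Let $\sum_n\lambda_{n,j}z^{n-1}$ be the Taylor polynomial of degree $d$ of $\log(\sigma_jP_j(z))$. Its exponential is bounded on $|z|\le1$, and its Taylor polynomial of degree $d$ is $\sigma_jP_j$. So the two differ by $O(|z|^{q-1})$ on that disc. Now apply (2.1). ∎

For one jump, finding $\xi$ thus amounts to extrapolating the polynomial $\Theta$ to $k=\infty$. Two errors compete: the bias of a low-degree interpolant, and the amplification of the remainder.

**Definition 2.2.** For a finite set $T$ of nonzero integers and $s\in T$ put
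$$p(k)=\prod_{t\in T}\Big(1-\frac tk\Big),\qquad p_s(k)=\prod_{t\in T\setminus\{s\}}\Big(1-\frac tk\Big),\qquad w_s=|p_s(s)|,$$
$$\tau=\prod_{t\in T}|t|^{-1},\qquad \nu=\max_{s\in T}\frac{|s|^{-q}}{w_s},\qquad e(T)=\tau+\nu ,$$
with $e(\emptyset)=1$. Define
$$E(\Lambda)=\min\{e(T):\ T\subset(\pm\Lambda)\cap K\mathbb Z,\ |T|\le q+1\}.$$

For $K$ jumps, each interpolation node is replaced by $K$ consecutive frequencies. The large constant $H$ in the next definition is fixed in Section 3.

**Definition 2.3.** A *block system* is a nonempty set $T$ of at most $q+1$ integers, together with pairwise disjoint runs $\Gamma_t\ni t$ of length $K$, called blocks. Their union $\Gamma$ must lie in $H\le|k|\le M$. If $K\ge2$, distinct maximal runs of $\Gamma$ must be at distance at least $H$.

### 2.3. The algorithm

By *initial estimates* we mean real numbers $\hat\xi_j,\hat A_j$, computed from the data, such that
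$$\hat\xi_j-\xi_j=O(M^{-2}),\qquad \hat A_j-A_{0,j}=O(M^{-1}).\tag{2.2}$$
They are supplied by Lemma A.1 or Corollary 5.2. Whenever they are available, two functions with the same data are at distance $O(M^{-2})$.

**Algorithm 2.4.** Let a block system and initial estimates be given. Put $\hat\omega_j=e^{-i\hat\xi_j}$ and $\sigma_j=\operatorname{sign}\hat A_j$.

1. Set $\hat\Theta_j(k)=-\hat\xi_j+(ik)^{-1}\log|\hat A_j|$.
2. Repeat $d$ times: solve the square linear system
$$ik\sum_{j,t}\hat A_j\hat\omega_j^k\,p_t(k)\,v_{j,t}=r_k-\sum_j\sigma_je^{ik\hat\Theta_j(k)},\qquad k\in\Gamma,$$
and add $\sum_tv_{j,t}p_t$ to $\hat\Theta_j$.
3. Take the real parts of the coefficients of $(ik)^{-n}$, $0\le n<q$, in $\hat\Theta_j$. For $n\ge1$, clip them to the a-priori range of $\lambda_{n,j}$. Convert them to jump parameters by Lemma 2.1.

The number of operations does not depend on $M$.

## 3. Accuracy analysis: upper bounds

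### 3.1. Interpolation on blocks

**Lemma 3.1.** *Let $H$ be large enough, and let $T$ be a block system. Let the points $\xi_j$ be at least $J/2$ apart, and let $B/2\le|a_j|\le2A$. Then the matrix*
$$\mathbf M_{k,(j,t)}=a_j\omega_j^k\,p_t(k)/w_s,\qquad k\in\Gamma_s,$$
*and its inverse have bounded norms. Moreover $|p(k)|\le Cw_s/|s|$ for $k\in\Gamma_s$. These bounds do not depend on $H$.*

*Proof.* Let $k\in\Gamma_s$ and $t\in T\setminus\{s\}$. The ratios $|k-t|/|s-t|$ and $|k|/|s|$ lie in $[1/K,K]$, so $|p_s(k)|\asymp w_s$. The identities
$$p(k)=p_s(k)\frac{k-s}{k},\qquad p_t(k)=p_s(k)\frac{k-s}{k-t}$$
now bound $p(k)$ and the entries of $\mathbf M$. If $K=1$, then $\mathbf M$ is diagonal with entries of modulus $|a_1|$, and we are done.

Let $K\ge2$, and group rows and columns by the maximal runs of $\Gamma$. By the second identity, entries joining different runs are $O(1/H)$. It therefore suffices to invert uniformly the submatrix belonging to one run.

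Let this run be $\{k_0,\dots,k_0+Km-1\}$, and let $T'$ be the set of the $m$ points of $T$ in it. For $t\in T'$ and $k=k_0+y$ we have $p_t(k)=g(k)\ell_t(y)$, where
$$g(k)=k^{1-m}\prod_{t'\in T\setminus T'}\Big(1-\frac{t'}k\Big),\qquad \ell_t(y)=\prod_{t'\in T'\setminus\{t\}}(y+k_0-t').$$
For $k\in\Gamma_s$, the number $\ell_s(y)$ is a bounded nonzero integer, so $|g(k)|\asymp w_s$. Up to row and column factors of modulus $\asymp1$, the submatrix is thus $(\omega_j^y\ell_t(y))$, $0\le y<Km$.

The $\ell_t$ form a basis of the polynomials of degree less than $m$, and only finitely many such bases occur. A sequence $\sum_j\omega_j^yh_j(y)$ with $\deg h_j<m$ satisfies a linear recurrence of order $Km$. If it vanishes at $Km$ consecutive integers, it vanishes identically, and then all $h_j=0$. So the submatrix is invertible. The bound on its inverse is uniform because the admissible $(\omega_j)$ form a compact set. ∎

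### 3.2. Jump locations and magnitudes

**Proposition 3.2.** *The constants $H$ and $\eta>0$ can be chosen so that the following holds. Let $T$ be a block system. If $f,\tilde f\in\mathcal F$ have the same coefficients on $\Gamma$ and $\operatorname{dist}(f,\tilde f)\le\eta/M$, then $\operatorname{dist}(f,\tilde f)\le Ce(T)$.*

*Proof.* Number the jumps optimally and choose nearby real representatives $\xi_j,\tilde\xi_j$. For $\eta<B$ the signs $\sigma_j$ agree. Put $\Delta_j=\tilde\Theta_j-\Theta_j$. For $H\le|k|\le M$,
$$k\Delta_j(k)=O\big(M\operatorname{dist}(f,\tilde f)+|k|^{-1}\big),\qquad \sigma_je^{ik\Theta_j(k)}=A_{0,j}\omega_j^k\big(1+O(|k|^{-1})\big).$$
By Lemma 2.1, at each such $k$ where $c_k(f)=c_k(\tilde f)$ we get
$$\sum_jA_{0,j}\omega_j^kU_j(k)\Delta_j(k)=O(|k|^{-q}),\qquad U_j(k)=1+O\big(M\operatorname{dist}(f,\tilde f)+|k|^{-1}\big).\tag{3.1}$$
The implied constants do not depend on $\eta$ or $H$.

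As a polynomial in $1/k$, the function $\tau p=\pm\prod_t(1/k-1/t)$ is monic up to sign and has bounded coefficients. The $p_t$ form a basis of the polynomials in $1/k$ of degree less than $|T|$. Division with remainder gives
$$\Delta_j=\tau pQ_j+\sum_{t\in T}u_{j,t}p_t,\tag{3.2}$$
where $Q_j$ has bounded coefficients.

Substitute (3.2) into (3.1), move the terms with $Q_j$ to the right, and divide the equation for $k\in\Gamma_s$ by $w_s$. The resulting system for $(u_{j,t})$ has matrix $\mathbf M+O(\eta+1/H)$. Fix $\eta$ small and $H$ large. Lemma 3.1 then yields
$$\max_{j,t}|u_{j,t}|\le C\Big(\nu+\frac{\tau}{\min_{t\in T}|t|}\Big).\tag{3.3}$$
The coefficient of $k^{-n}$ in $p$ and in $p_t$ is $O(M^n)$. Hence that of $\Delta_j$ is $O(M^ne(T))$. The case $n=0$ bounds $\tilde\xi_j-\xi_j$, and Lemma 2.1 gives $\tilde A_{l,j}-A_{l,j}=O(M^{l+1}e(T))$. ∎

### 3.3. Convergence of the algorithm

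**Proposition 3.3.** *Suppose that $|T|\ge2$, that $|k|\asymp M$ on $\Gamma$, and that all $w_s$ are comparable to one number $w$. Then Algorithm 2.4 has error $O(e(T))$.*

*Proof.* Write $\Delta_j=\Theta_j-\hat\Theta_j$ in the form (3.2), and let $\rho=w\max|u_{j,t}|$. Step 2 leaves $Q_j$ unchanged and replaces $u$ by $u-v$. We have $w=O(1)$ and $cM^{-q}\le we(T)\le CM^{-2}$.

Initially $\Delta_j=O(M^{-2})$ on $\Gamma$, by (2.2). Since $u_{j,t}p_t(t)=\Delta_j(t)$, this gives $\rho=O(M^{-2})$.

As long as $\rho=O(M^{-2})$, Lemma 3.1 gives $\Delta_j=O(\rho+w\tau)=O(M^{-2})$ on $\Gamma$. The right-hand side in step 2 then equals
$$ik\Big[\sum_j\hat A_j\hat\omega_j^k\big(1+O(M^{-1})\big)\Delta_j(k)+O(M^{-q})\Big].$$
By Lemma 3.1, applied to $\hat\xi_j$ and $\hat A_j$, the new value of $\rho$ is at most $C(\rho/M+we(T))$.

After $d$ steps, $\rho\le C(M^{-q}+we(T))\le Cwe(T)$. We conclude as in Proposition 3.2, since taking real parts and clipping do not increase the errors. ∎

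## 4. Accuracy analysis: lower bounds

Let $f_0\in\mathcal F$ have jumps at $2\pi j/K$, with $A_{0,j}=A^*:=(A+B)/2$, all other magnitudes zero, and $\Psi=0$.

### 4.1. An arbitrary set of frequencies

The next lemma uses the classical extremal property of weighted Fekete points.

**Lemma 4.1.** *Let $S$ be a finite set of nonzero integers. There are a set $T\subset S$ with $|T|\le q$, and a real polynomial $G$ in $1/k$ of degree less than $q$ with bounded coefficients, such that*
$$|G(k)|\le|k|^{-q}\quad(k\in S),\qquad |G(\infty)|\ge e(T)/(q+1).$$

*Proof.* Among the subsets of $S$ with at most $q$ elements, choose $T$ to maximize
$$D(T)=\prod_{s\in T}|s|^q\prod_{\substack{s,t\in T\\ s<t}}\Big|\frac1s-\frac1t\Big|,\qquad D(\emptyset)=1.$$
Let $\Omega(k)=\prod_{t\in T}(1/k-1/t)$, and let $\Omega_s$ be the same product without the factor $t=s$. These polynomials have bounded coefficients.

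Removing $s$ from $T$, or exchanging it for another $k\in S$, does not increase $D$. Hence
$$|s|^q|\Omega_s(s)|\ge1,\qquad |k|^q|\Omega_s(k)|\le|s|^q|\Omega_s(s)|\quad(k\in S).$$
So $G_s=\Omega_s/(|s|^q|\Omega_s(s)|)$ satisfies the required upper bounds, and $|G_s(\infty)|=|s|^{-q}/w_s$.

If $|T|<q$, adding a point does not increase $D$ either. Then $\Omega$ also satisfies the upper bounds, and $|\Omega(\infty)|=\tau$. One of $\Omega$ and the $G_s$ has constant term of modulus at least $e(T)/2$.

If $|T|=q$, Lagrange's formula gives $k^{-q}-\Omega(k)=\sum_ss^{-q}p_s(k)/p_s(s)$. At $k=\infty$ this shows $\tau\le q\nu$, so one of the $G_s$ will do. ∎

**Lemma 4.2.** *Let $f\in\mathcal F$ have period $2\pi/K$, let $\Lambda\subset\{1,\dots,M\}$, and let $0<\varepsilon\le1$. There is a real function $\tilde f=\tilde\Phi+\tilde\Psi$ with period $2\pi/K$ and the same coefficients on $\Lambda$, such that:*

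1. *its jumps are those of $f$ translated by $\delta$, where $c\varepsilon E(\Lambda)\le|\delta|\le C\varepsilon$;*
2. *its jump magnitudes differ from those of $f$ by $O(\varepsilon)$;*
3. *$c_k(\tilde\Psi-\Psi)$ is $O(\varepsilon|k|^{-q})$ on $\pm\Lambda$ and zero elsewhere.*

*Proof.* Apply Lemma 4.1 to $S=(\pm\Lambda)\cap K\mathbb Z$. Since $S$ is symmetric, we may replace $G$ by its even part. Then $h(z)=ik(G(k)-G(\infty))$ is a real polynomial in $z=1/(ik)$.

All jumps of $f$ have the same polynomial $P_j=P$. Put $\delta=-\varepsilon G(\infty)$, and let $\tilde P$ be the Taylor polynomial of degree $d$ of $Pe^{\varepsilon h}$. These data define $\tilde\Phi$. On $|z|\le1$ we have $Pe^{\varepsilon h}-P=O(\varepsilon)$, so $\tilde P=Pe^{\varepsilon h}+O(\varepsilon|z|^{q-1})$.

The coefficients of $\Phi$ and $\tilde\Phi$ vanish outside $K\mathbb Z$. For $k\in S$,
$$r_k(\tilde\Phi)=r_k(\Phi)e^{i\varepsilon kG(k)}+O(\varepsilon|k|^{1-q})=r_k(\Phi)+O(\varepsilon|k|^{1-q}).$$
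Define $\tilde\Psi$ by adding to $\Psi$ the trigonometric polynomial with spectrum in $S$ that cancels this difference. ∎

### 4.2. Too few coefficients

Recall that $n^*=Kq/2$ for even $q$, and $n^*=\lfloor Kq/2\rfloor+1$ for odd $q$.

**Proposition 4.3.** *Let $\Lambda\subset\{1,\dots,M\}$ and $|\Lambda|<n^*$. Then some $\tilde f\in\mathcal F$ has the same coefficients as $f_0$ on $\pm\Lambda\cup\{0\}$, while one of its jumps is at distance at least $cM^{1-q}$ from the jumps of $f_0$.*

*Proof.* Split $\pm\Lambda$ into residue classes $S_r$ modulo $K$. The class $S_0$ is symmetric, so it has even size. If all classes had at least $q$ elements, we would get $|\Lambda|\ge n^*$. Fix $r$ with $|S_r|<q$.

With $\omega_j=e^{-2\pi ij/K}$ and a small constant $\varepsilon$, put
$$G(k)=\varepsilon M^{1-q}\prod_{s\in S_r}\Big(1-\frac sk\Big),\qquad G_j(k)=\omega_j^{-r}G(k)+\omega_j^{r}G(-k).$$
Then $G_j(k)=\sum_{n<q}g_{n,j}(ik)^{-n}$ with real $g_{n,j}=O(\varepsilon M^{n+1-q})$. For $k\in\pm\Lambda$,
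$$\sum_j\omega_j^kG_j(k)=K\big(\mathbf 1_{k\equiv r}\,G(k)+\mathbf 1_{k\equiv-r}\,G(-k)\big)=0 .$$

Move the $j$-th jump of $f_0$ by $\delta_j=-g_{0,j}/A^*$, and add $g_{l+1,j}$ to $A_{l,j}$. Call the result $\tilde\Phi$. For $1\le|k|\le M$, both $\delta_j$ and $G_j(k)$ are $O(\varepsilon|k|^{1-q})$. Therefore
$$2\pi c_k(\tilde\Phi-f_0)=\sum_j\omega_j^k\Big[e^{-ik\delta_j}\Big(\frac{A^*}{ik}+G_j(k)-g_{0,j}\Big)-\frac{A^*}{ik}\Big]=\sum_j\omega_j^kG_j(k)+O(\varepsilon^2|k|^{3-2q}).$$
Since $q\ge3$, this is $O(\varepsilon^2|k|^{-q})$ on $\pm\Lambda$, and it can be cancelled by an admissible $\tilde\Psi$. For small $\varepsilon$ we have $\tilde f=\tilde\Phi+\tilde\Psi\in\mathcal F$. Finally, $|\delta_K|=2\varepsilon M^{1-q}/A^*$. ∎

## 5. Locating the discontinuities from five blocks

Prony's method provides initial estimates from $2K$ consecutive coefficients. Full accuracy, however, calls for blocks of length $K$ that are far apart, so half of such a run is wasted. We now show that five well-placed blocks can replace it.

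Let $\mathcal X$ be the compact set of tuples $x=(\alpha_j,\zeta_j,\omega_j)_{j=1}^K$ with $B\le|\alpha_j|\le A$, $|\zeta_j|=|\omega_j|=1$, and the arguments of the $\omega_j$ at least $J$ apart. The $\zeta_j$ may coincide. Put
$$Y_x(a,b)=\sum_j\alpha_j\zeta_j^a\omega_j^b,\qquad \beta_a=K\max(a,0),\qquad \mathcal D=\{(a,\beta_a+b):\ |a|\le2,\ 0\le b<K\}.$$

**Lemma 5.1.** *For $x,x'\in\mathcal X$, after renumbering, $|x-x'|\le C\max_{\mathcal D}|Y_x-Y_{x'}|$.*

*Proof.* **Step 1: reduction.** Suppose the inequality fails, and pass to convergent subsequences of counterexamples. Then there is a function $Y$ vanishing on $\mathcal D$ of one of two kinds. Either $Y=Y_x-Y_{x'}$, where $x'$ is not a renumbering of $x$, or $Y$ is the derivative of $Y_x$ in a nonzero direction.

In both cases $Y(a,b)$ is a nonempty sum, over distinct unimodular points $\omega$, of terms of the following types:

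- (I) $\alpha\zeta^a\omega^b$ with $\alpha\neq0$, of weight 1;
- (II) $(\alpha+\alpha'a+\alpha''b)\zeta^a\omega^b$ with $\alpha''\ne0$, of weight 2;
- (III) $y(a)\omega^b$, of weight 2, where either $y(a)=\alpha\zeta^a+\alpha'\zeta'^a$ with $\alpha\alpha'\ne0$ and $\zeta\ne\zeta'$, or $y(a)=(\alpha+\alpha'a)\zeta^a$ with $\alpha'\neq0$.

The total weight is at most $2K$. In both forms of (III), direct computation gives $y(-2)y(0)\ne y(-1)^2$.

**Step 2: generating functions.** Let $W=\prod(z-\omega)^{\text{weight}}$ over the points of types I and II, and $Z=\prod(z-\omega)$ over those of type III. Their degrees $h$ and $g$ satisfy $h+2g\le2K$. Define polynomials $F_a$ by
$$\sum_{b\ge0}Y(a,\beta_a+b)z^{-b-1}=\frac{F_a(z)}{W(z)Z(z)},\qquad |a|\le2 .$$
The first $K$ terms of the series vanish, so $\deg F_a\le n:=h+g-K-1$. Note that $2n<h$ and $n<K$.

Choose a polynomial $X$ with $X(\omega)=\zeta$ at the points of types I and II, and with $\omega X'(\omega)=\zeta\alpha'/\alpha''$ at those of type II. The term of $Y$ at such a point equals $\operatorname{Res}_{z=\omega}X^az^b\phi_\omega$, where
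$$\phi_\omega=\frac{\alpha}{z-\omega}\quad\text{(type I)},\qquad \phi_\omega=\frac{\alpha}{z-\omega}+\frac{\alpha''\omega}{(z-\omega)^2}\quad\text{(type II)}.$$
So $F_a/(WZ)$ and $X^az^{\beta_a}\phi_\omega$ have the same principal part at $\omega$. It follows that $X$ and $F_0$ are invertible modulo $W$, and that
$$F_a\equiv X^az^{\beta_a}F_0\pmod W.\tag{5.1}$$

**Step 3: two identities.** By (5.1), $W$ divides $F_{-2}F_0-F_{-1}^2$ and $F_0F_2-F_1^2$. Since $2n<h$,
$$F_{-2}F_0=F_{-1}^2,\qquad F_0F_2=F_1^2 .$$
At a point of type III we would have $F_a(\omega)=(WZ)'(\omega)\,y(a)$ for $a\le0$, contradicting the first identity. Hence $g=0$ and $h>0$. By (5.1), all $F_a$ are nonzero and coprime to $W$.

**Step 4: contradiction.** Write $F_0/F_{-1}=P_-/Q_-$ and $F_1/F_0=P_+/Q_+$ in lowest terms. The squares of these fractions are $F_0/F_{-2}$ and $F_2/F_0$, so $P_\pm$ and $Q_\pm$ have degree at most $n/2$.

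By (5.1), $P_-\equiv XQ_-$ and $P_+\equiv z^KXQ_+$ modulo $W$. Thus $W$ divides
$$P_+Q_--z^KP_-Q_+ .$$
This polynomial has degree at most $K+n=h-1$, so it is zero. But its first term has degree less than $K$, and its second has degree at least $K$. ∎

Let $0<\kappa\le1/(10q)$, $N=\lfloor\kappa M\rfloor$ and $M_0=\lfloor3M/4\rfloor$. For $m\le\lceil q/2\rceil$ define
$$\Lambda_m=\{M_0+aN+\beta_a+b:\ -2\le a\le m-3,\ 0\le b<K\}\subset[M/2,M].$$
This set consists of $m$ blocks.

**Corollary 5.2.** *If $\kappa$ is a sufficiently small constant, the coefficients on $\Lambda_5$ provide initial estimates.*

*Proof.* Let $x=(A_{0,j}\omega_j^{M_0},\omega_j^N,\omega_j)_j$. By (2.1), the values $r_k$, $k\in\Lambda_5$, equal those of $Y_x$ on $\mathcal D$ up to $O(1/M)$. Choose $x'\in\mathcal X$ that fits them best in the maximum norm. By Lemma 5.1, $|x'-x|\le C/M$, with $C$ independent of $\kappa$.

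The solutions of $e^{-iN\xi}=\zeta_j'$ are $2\pi/N$ apart. One of them lies within $C/(NM)$ of $\xi_j$, and hence within $C/M$ of $-\arg\omega_j'$. For small $\kappa$ it is the solution nearest to $-\arg\omega'_j$, so it can be computed. Call it $\hat\xi_j$, and put $\hat A_j=\operatorname{Re}(\alpha_j'e^{iM_0\hat\xi_j})$. Then (2.2) holds. ∎

## 6. Final accuracy

### 6.1. General sets of frequencies

If $K\ge2$, call $\Lambda$ *tiled* when its maximal runs have lengths divisible by $K$ and are at distance at least $H$ from each other. If $K=1$, every set is called tiled.

**Theorem 6.1.** *Let $\Lambda\subset\{1,\dots,M\}$.*

1. *Always $\mathcal E(\Lambda)\ge cE(\Lambda)$. This holds already for the jump locations alone.*
2. *If $\Lambda$ is tiled and $\mathcal E(\Lambda)\le\eta/M$, then $\mathcal E(\Lambda)\asymp E(\Lambda)$.*
3. *The condition $\mathcal E(\Lambda)\le\eta/M$ holds if $\Lambda$ contains $2K$ consecutive integers larger than $C\sqrt M$.*

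*Proof.* Part 1 is Lemma 4.2, applied to $f_0$ with a small constant $\varepsilon$. Part 3 follows from Lemma A.1.

For part 2, let $T$ attain the minimum in $E(\Lambda)$. Cut the runs of $\pm\Lambda$ into blocks of length $K$. Each block contains exactly one multiple of $K$, so each $t\in T$ has its own block $\Gamma_t$.

Delete from $T$ the points with $|t|<H+K$. Each deletion multiplies $\tau$ by $|t|$ and every remaining $1/w_s$ by at most $1+|t|$. So $e(T)$ grows by a bounded factor. If nothing remains, then $E(\Lambda)\ge c$ and we are done.

If $K\ge2$, group the remaining blocks into chains, by linking neighbours at distance less than $H$. Each chain lies in one maximal run of $\pm\Lambda$. Slide the blocks of each chain, with their points $t$, towards one of its ends until they are adjacent. Each point moves by $O(1)$, and the points remain distinct nonzero integers. So all $|t|$ and $|s-t|$, and hence $e(T)$, change by bounded factors.

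We now have a block system inside $\pm\Lambda$, and Proposition 3.2 applies. ∎

### 6.2. Consecutive coefficients

**Theorem 6.2.** *Let $K\max(2,\lceil q/3\rceil)\le L\le M$ and $\Lambda=\{M-L+1,\dots,M\}$. Then*
$$\mathcal E(\Lambda)\asymp\mu:=\min_{m\ge1}\Big(M^{-2m}+M^{-q}(M/L)^{m-1}\Big),$$
*and Algorithm 2.4 attains this order. For bounded $L$ we have $\mu\asymp M^{-\lceil2q/3\rceil}$. Full accuracy holds if and only if $L\asymp M$.*

*Proof.* Up to a factor of 2, the minimum is attained at some $m\le\lceil q/2\rceil$. For bounded $L$ its exponent is
$$\max_m\min(2m,\,q+1-m)=\lceil2q/3\rceil,$$
attained at $m=\lceil q/3\rceil$. For $\mu=O(M^{-q})$ one needs $2m\ge q$, so $m\ge2$ and $L\asymp M$; the converse is clear.

*Lower bound.* We show that $E(\Lambda)\ge c\mu$ for every $L\ge1$, and apply Theorem 6.1. Let $T\subset\pm\Lambda$ be nonempty, with $|T|\le q+1$.

If $L\le M/2$, put $m=\lceil|T|/2\rceil$. Then $\tau\ge M^{-2m}$. At least $m$ points of $T$ have the same sign, and for $s$ among them $w_s\le C(L/M)^{m-1}$. Thus $e(T)\ge c\mu$.

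If $L>M/2$, take $s\in T$ of largest modulus. Then $w_s\le2^q$, so $e(T)\ge cM^{-q}\asymp\mu$.

*Upper bound.* We may assume that $L\le M/2$. The top $2K$ coefficients give initial estimates by Lemma A.1. Take
$$T=\pm\{M,\,M-h,\,\dots,\,M-(m-1)h\},$$
with each block extending from its point towards the origin. If $L\ge q(K+H)$, choose $h=\lfloor L/q\rfloor$ and the best $m\le\lceil q/2\rceil$. Otherwise choose $h=K$ and $m=\lceil q/3\rceil$.

In both cases this is a block system in $\pm\Lambda$, with $\tau\asymp M^{-2m}$ and all $w_s\asymp(L/M)^{m-1}$. Proposition 3.3 gives the error $O(\mu)$. ∎

Since $\lceil2q/3\rceil<q$, the next statement disproves Eckhoff's conjecture in its original form, for all $d\ge1$ and $K\ge1$.

**Corollary 6.3.** *Fix $L$ and $\gamma>\lceil2q/3\rceil$. For each large $M$, let some method estimate the jumps from $c_{M-L+1},\dots,c_M$. Then there is a single $f\in\mathcal F$, with $\Psi\in C^{d+2}$, for which the error in the jump locations is not $O(M^{-\gamma})$.*

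*Proof.* Starting from $f_0$ and a large $M^{(0)}$, we construct functions $f_m$ of period $2\pi/K$ and increasing integers $M^{(m)}$.

Apply Lemma 4.2 to $f_{m-1}$ and a window with $M>M^{(m-1)}+L$. Then modify $\tilde\Psi$ so as to restore the coefficients of $f_{m-1}$ for $|k|\le M^{(m-1)}$. The changes in the jump parameters, and the sum $\sum_k|k|^q|c_k(\tilde\Psi-\Psi)|$, are at most $C_m\varepsilon$, where $C_m$ does not depend on $M$.

Fix $\varepsilon$ so that $C_m\varepsilon\le c\,2^{-m}(M^{(m-1)})^{-\gamma}$, with $c$ small enough to stay in $\mathcal F$. By the lower bound on $E(\Lambda)$ in the preceding proof, we can choose $M=M^{(m)}$ so large that the jumps move by more than $2mM^{-\gamma}$. The method cannot distinguish $f_{m-1}$ from its perturbation. Let $f_m$ be one of these two functions on which it errs by at least $mM^{-\gamma}$.

The limit $f$ lies in $\mathcal F$ and has $\sum|k|^q|c_k(\Psi)|<\infty$. It shares the coefficients with $|k|\le M^{(m)}$ with $f_m$, and its jumps are within $c(M^{(m)})^{-\gamma}$ of those of $f_m$. The claim follows. ∎

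### 6.3. The minimal number of coefficients

**Theorem 6.4.** *Consider deterministic methods that read coefficients $c_k(f)$ with $|k|\le M$.*

1. *A method that reads fewer than $n^*$ coefficients, even adaptively, misplaces a jump of some $f\in\mathcal F$ by at least $cM^{-d-1}$.*
2. *For $d\ge8$, $n^*$ coefficients suffice to obtain, for all $f\in\mathcal F$,*
$$|\tilde\xi_j-\xi_j|\le CM^{-d-2},\qquad |\tilde A_{l,j}-A_{l,j}|\le CM^{l-d-1}.$$
*For even $d$ the frequencies are fixed in advance. For odd $d$ the last $\lfloor K/2\rfloor+1$ of them depend on the values read before; alternatively, $K(d+3)/2$ fixed frequencies suffice.*
3. *For $1\le d\le7$, part 2 holds with $K$ additional fixed frequencies.*

*Proof.* For part 1, apply Proposition 4.3 to the positive frequencies $|k|$ that the method reads on the input $f_0$. The method runs identically on $\tilde f$.

For parts 2 and 3 we read the coefficients on $\Lambda_m$, where $m$ is $\lceil q/2\rceil$ or $\lfloor q/2\rfloor$. If $d\ge8$, then $m\ge5$, and Corollary 5.2 gives initial estimates. If $d\le7$, we extend one block to length $2K$ and use Lemma A.1.

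Let $T$ consist of the first points of the $m$ blocks and their negatives. This is a block system with all $w_s\asymp1$, $\tau\asymp M^{-2m}$ and $\nu\asymp M^{-q}$. For $m=\lceil q/2\rceil$, Proposition 3.3 gives full accuracy. This proves all the claims about fixed frequencies.

Now let $q=2m+1$. Let $I$ be a large integer constant, and put $N_1=\lfloor M/(4I^K)\rfloor$. By Dirichlet's simultaneous approximation theorem, there is a multiple $N'$ of $N_1$, with $N_1\le N'\le M/4$, such that $|\hat\omega_j^{N'}-1|\le2\pi/I$ for all $j$. Read the coefficients at
$$k=N'+b,\qquad 0\le b\le\lfloor K/2\rfloor .$$
Together with $\Lambda_m$, this makes $Km+\lfloor K/2\rfloor+1=n^*$ frequencies.

Suppose that $f,\tilde f\in\mathcal F$ share all the data read. Their distance is $O(M^{-2})$, so (3.1)–(3.3) apply. By (3.3), $u_{j,t}=O(M^{-q})$. Since $|T|=q-1$, the quotient $Q_j$ is a constant. Up to sign it equals $\tilde\lambda_{2m,j}-\lambda_{2m,j}$, so it is real.

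At the new frequencies we have
$$p(k)=p(N')\big(1+O(1/M)\big),\qquad |p(N')|\ge1,\qquad p_t(k)=O(1),\qquad U_j(k)=1+O(1/M).$$
Also $\omega_j^{N'}=\hat\omega_j^{N'}+O(1/M)$. Substituting (3.2) into (3.1) and dividing by $\tau p(N')$, we obtain
$$\Big|\sum_jA_{0,j}Q_j\,\omega_j^b\Big|\le\frac{2\pi KA}{I}\max_j|Q_j|+O(1/M).$$
The numbers $A_{0,j}Q_j$ are real, so this holds for all $|b|\le\lfloor K/2\rfloor$. That range contains $K$ consecutive integers. Inverting the Vandermonde matrix, with $I$ large enough, gives $Q_j=O(1/M)$.

Hence $\tau Q_j=O(M^{-q})$, and $\operatorname{dist}(f,\tilde f)=O(M^{-q})$ as in Proposition 3.2. Any element of $\mathcal F$ that fits the data therefore has the stated accuracy. ∎

### 6.4. Pointwise values

The smooth part $\Psi$ needs the low frequencies. It is recovered as in [4, Section 6], and we include the short argument. Let $S_N$ denote the Fourier partial sum of degree $N$.

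**Proposition 6.5.** *Let $\tilde\Phi$ have bounded magnitudes, with $\operatorname{dist}(f,\tilde\Phi)\le\varepsilon$, and let $1\le N\le M$. Then $\tilde f=\tilde\Phi+S_N(f-\tilde\Phi)$ satisfies*
$$|\tilde f-f|\le C\big(N^{-d-1}+\varepsilon M^{d+1}N^{-d}\big)$$
*outside the short arcs joining $\xi_j$ to $\tilde\xi_j$. With full accuracy, the bound is $CN^{-d-1}$.*

*Proof.* We have $\tilde f-f=(\mathrm{Id}-S_N)(\tilde\Phi-\Phi-\Psi)$. The contribution of $\Psi$ is $O(N^{-d-1})$. Since $(\mathrm{Id}-S_N)V_l=O(N^{-l})$ uniformly, the errors in the magnitudes contribute $O(\sum_l\varepsilon M^{l+1}N^{-l})$. Finally, $V_l(\cdot\,;\tilde\xi_j)-V_l(\cdot\,;\xi_j)$ is $O(\varepsilon)$ outside the arcs and has Fourier coefficients $O(\varepsilon)$. These terms contribute $O(\varepsilon N)$. ∎

## 7. Discussion

Theorem 6.2 answers the question raised in [4]. Consecutive coefficients do force a loss, but it is one third of the order rather than one half. The gain comes from the fact that $f$ is real, which supplies a second cluster of interpolation nodes near $-M$.

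For complex-valued functions, Lemmas 4.1 and 4.2 apply with $S=\Lambda\cap K\mathbb Z$ and without taking the even part. For a bounded window they give the lower bound
$$c\min_n\big(M^{-n}+M^{n-1-q}\big)\asymp M^{-\lceil q/2\rceil}.$$
So the order in [4] is the best possible for methods that use only a bounded one-sided window and do not exploit reality.

Three questions are left open.

1. For $1\le d\le7$ the minimal number of coefficients lies between $n^*$ and $n^*+K$. We have not determined it.
2. For odd $d\ge9$ and $K\ge3$, we do not know whether $n^*$ frequencies fixed in advance suffice. For $K\le2$ they do, because then $n^*=K(d+3)/2$.
3. For $K\ge2$ and a set that is not tiled, we have the general lower bound and the upper bounds supplied by tiled subsets. These need not match.

All estimates concern orders of magnitude for fixed $d$, $K$ and a-priori bounds. We have not tracked the constants.

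## Appendix A. Initial estimates via Prony's method

The following is the standard perturbation argument; compare [4, Appendix D]. Freezing the amplitudes at the start of the run gives second-order accuracy.

**Lemma A.1.** *Let $f\in\mathcal F$ and $N\ge C$. From $r_N,\dots,r_{N+2K-1}$ one can compute real numbers $\hat\xi_j,\hat A_j$ with $\hat\xi_j-\xi_j=O(N^{-2})$ and $\hat A_j-A_{0,j}=O(N^{-1})$.*

*Proof.* Since $q\ge3$, formula (2.1) gives
$$r_{N+b}=\sum_j\alpha_j\omega_j^b+O(N^{-2}),\qquad 0\le b<2K,$$
where $\alpha_j=\omega_j^NP_j(1/(iN))$ and $|\alpha_j|\asymp1$.

The $K\times K$ Hankel matrix of the unperturbed sums is $\mathbf V\operatorname{diag}(\alpha_j)\mathbf V^{\mathsf T}$, where $\mathbf V$ is the Vandermonde matrix of the $\omega_j$. Its inverse is bounded. So Prony's linear system gives the coefficients of $\prod_j(z-\omega_j)$ with error $O(N^{-2})$.

The roots are simple and separated, so by Rouché's theorem they are found with the same error. The Vandermonde system then gives $\hat\alpha_j=\alpha_j+O(N^{-2})$. Take $\hat\xi_j=-\arg\hat\omega_j$ and $\hat A_j=\operatorname{Re}(\hat\alpha_je^{iN\hat\xi_j})$. ∎
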